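\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{frontmatter}
\title{Rogue waves on spectrally stable periodic solutions of the reduced Maxwell-Bloch equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduced Maxwell-Bloch equations have periodic and degenerate periodic solutions of every order $N$, generated from a constant background by the Darboux transformation. We prove that the first-order periodic wave is spectrally stable and that it nevertheless carries rogue waves of arbitrary height. For odd $N\geq3$ the degenerate periodic solution is localized in both space and time on this wave, up to an explicit slowly varying phase. For even $N$ it is never localized. By splitting the multiple eigenvalue we then construct exact solutions that start arbitrarily close to the periodic wave in any Sobolev space $H^s(\mathbb R)$, exceed any prescribed amplitude, and return. In uniform norms this unbounded instability holds for the periodic solutions of every order. The rogue wave and instability results also hold for the focusing modified Korteweg-de Vries equation.
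\end{abstract}
\end{frontmatter}

\section{Introduction}

Ultrashort light pulses in a two-level medium are modelled by the reduced Maxwell-Bloch (RMB) equations \cite{EGCB}
\begin{equation}\label{rmb}
u_x=-\mu v,\qquad v_x=Ew+\mu u,\qquad w_x=-Ev,\qquad E_t=-v .
\end{equation}
Here $E$ is the electric field, $(u,v,w)$ is the Bloch vector and $\mu\neq0$ is the transition frequency. We write $Z=(E,u,v,w)$. A constant solution $(e_0,u_0,0,-\mu u_0/e_0)$ with $e_0u_0\neq0$ is reduced to
\[
Z_c=(1,1/\mu,0,-1)
\]
by the scaling $E=e_0\tilde E(e_0x,\beta t)$, $(u,v,w)=e_0\beta(\tilde u,\tilde v,\tilde w)$, $\mu=e_0\tilde\mu$, where $\beta=\mu u_0/e_0^2$. We use this normalization throughout. Every solution constructed below has the same constant Bloch length as $Z_c$.

Wei, Wang and Geng \cite{WWG} obtained $N$th-order periodic, degenerate periodic and rational solutions of (\ref{rmb}) from this seed and described their shapes at low orders. Related solutions of the modified Korteweg-de Vries (mKdV) equation appear in \cite{CAA,Xing}. In \cite{WWG} the rational solutions are proposed as rogue waves, although the first is a travelling pulse and the next ones resemble soliton collisions. The degenerate periodic solutions are examined there up to second order. Huang and Chen \cite{HC} later obtained localized excitations of (\ref{rmb}) by choosing a free function in a similarity reduction.

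Rogue waves are usually attributed to modulational instability of the background \cite{Baronio}. For the mKdV equation, Chen and Pelinovsky \cite{CP1,CP2} found them on the unstable family of elliptic waves, while on the stable family their construction gives propagating algebraic solitons. The spectra of both families are studied in \cite{CuiP}. Soliton collisions produce high waves without any instability \cite{SP}, but from data that are not small. The closest stability results are those of Ling, Liu, Wang and Yang \cite{LLWY}. They prove that the trigonometric periodic wave of the complex mKdV equation is spectrally stable on the line and, for a range of periods, orbitally stable under co-periodic perturbations relative to a family of such waves. They do not treat its nonlinear behaviour under localized perturbations. For periodic waves of the KdV equation, nonlinear stability under such perturbations is the subject of \cite{BdR}.

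In this paper we show that the periodic solutions of \cite{WWG} carry rogue waves of unlimited height. The first-order solution oscillates between $1-2a$ and $1+2a$, where $a\in(0,1)$ may be as small as we please. Our results are the following.
\begin{itemize}
\item This wave is spectrally stable with respect to all bounded perturbations. In particular it has no modulational instability (Theorem \ref{t1}).
\item For every odd $N\geq3$, the degenerate periodic solution reaches the height $1+2Na$ and approaches this wave, with a slowly varying phase, in all directions of the $(x,t)$-plane. No even order is localized (Theorem \ref{t2}).
\item Exponentially localized perturbations of this wave that are arbitrarily small in $H^s(\mathbb R)$ grow to arbitrarily large amplitude and then become small again (Theorem \ref{t3} and Corollary \ref{c1}). This is the main result.
\item The periodic solutions of every order have the same property in uniform norms (Theorem \ref{t4}).
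\end{itemize}
Since it is the amplitude that grows, the instability cannot be absorbed by a translation or a modulation of the phase.

Section 2 gives a Wronskian form of the solutions and proves spectral stability. Section 3 treats the degenerate periodic solutions, and Section 4 proves the instability. Section 5 concludes. Two algebraic verifications are placed in the appendices.

\section{Periodic solutions}

Put $\rho_\pm=w\pm iv$ and $\Phi=(p,q)^T$. After a constant change of basis, the Lax pair of (\ref{rmb}) is $\Phi_x=U\Phi$, $\Phi_t=V\Phi$, with
\begin{equation}\label{lax}
U=\frac12\begin{pmatrix} iE&\lambda\\ \lambda&-iE\end{pmatrix},\qquad
V=\frac1{2(\lambda^2+\mu^2)}\begin{pmatrix} i\mu u&-\lambda\rho_+\\ -\lambda\rho_-&-i\mu u\end{pmatrix}.
\end{equation}
For the moment the fields may be complex. Let $(p_1,q_1)$ be a solution at $\lambda_1\neq0,\pm i\mu$, and set
\begin{equation}\label{D}
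D=\begin{pmatrix}-A&\lambda\\ \lambda&-B\end{pmatrix},\qquad A=\lambda_1\frac{q_1}{p_1},\qquad B=\lambda_1\frac{p_1}{q_1}.
\end{equation}
Then $D\Phi$ solves the Lax pair with the fields
\begin{equation}\label{step}
\begin{gathered}
\tilde E=E+2i\partial_x\log\frac{p_1}{q_1}=-E+i(A-B),\qquad \tilde u=u+2i\mu\,\partial_t\log\frac{p_1}{q_1},\\
\tilde\rho_+=\rho_++4\partial_x\partial_t\log p_1,\qquad \tilde\rho_-=\rho_-+4\partial_x\partial_t\log q_1,
\end{gathered}
\end{equation}
and $u^2+v^2+w^2$ is unchanged (Appendix A). The components of $D\Phi$ are $2(p_x-p\,p_{1x}/p_1)$ and $2(q_x-q\,q_{1x}/q_1)$. By Crum's formula \cite{MS}, the result of $N$ steps is therefore obtained by replacing $p_1$ and $q_1$ inside the logarithms with the $x$-Wronskians $W(p_1,\dots,p_N)$ and $W(q_1,\dots,q_N)$.

Define
\[
a(z)=\sqrt{1-z^2},\qquad r(z)=\frac{1-z}{a(z)},\qquad \omega(z)=\frac{z}{1+\mu^2-z^2},\qquad \theta(z)=zx+\omega(z)t.
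\]
On the seed $Z_c$ we have $V=U/(\lambda^2+\mu^2)$. For any constants $c_\pm$, a solution at $\lambda=a(z)$ is
\begin{equation}\label{seed}
\begin{aligned}
p&=e^{-i\pi/4}\bigl(c_+e^{i\theta(z)/2}-r(z)c_-e^{-i\theta(z)/2}\bigr),\\
q&=e^{i\pi/4}\bigl(c_-e^{-i\theta(z)/2}-r(z)c_+e^{i\theta(z)/2}\bigr).
\end{aligned}
\end{equation}

To obtain real solutions, let $z$ lie in the half-disc $\mathcal D=\{|z|<1,\ \operatorname{Re}z>0\}$. There the principal branch of $a$ is injective and has positive real part. Take $c_\pm=e^{\pm i\gamma(z)/2}$ with a real polynomial $\gamma$, so that $q(z)=\overline{p(\bar z)}$ for real $x,t$. Let $k_1,\dots,k_N\in\mathcal D$ be a list that is invariant under complex conjugation, and put
\begin{equation}\label{f}
f=\frac{W(\phi(k_1),\dots,\phi(k_N))}{\prod_{j<l}(k_l-k_j)},\qquad
\phi(z)=e^{i\vartheta(z)/2}-r(z)e^{-i\vartheta(z)/2},\qquad \vartheta=\theta+\gamma .
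\end{equation}
This function is symmetric and analytic in the $k_j$, so repetitions in the list are allowed. The second Wronskian is a constant multiple of $\bar f$. Applying the symmetry $(E,u,v)\mapsto-(E,u,v)$ when $N$ is odd, we arrive at
\begin{equation}\label{sol}
\begin{aligned}
E&=(-1)^N(1-4\partial_x\arg f),& u&=(-1)^N(\mu^{-1}-4\mu\,\partial_t\arg f),\\
v&=-E_t,& w&=-1+4\partial_x\partial_t\log|f| .
\end{aligned}
\end{equation}
For $\gamma=0$ the eigenfunctions are those of \cite{WWG}, whose parameters $\kappa_j$ satisfy $a(k_j)=1-2\kappa_j^2$. Distinct real $k_j$ give the $N$th-order periodic solutions, and equal real $k_j$ give the degenerate periodic solutions.

The addition rule for amplitudes in the next statement is familiar from mKdV theory \cite{SP}. For a polynomial or power series $P$ we write $P^\sharp(\zeta)=\overline{P(\bar\zeta)}$.

\begin{proposition}\label{p1}
\textup{(i)} The function $f$ has no zeros on $\mathbb R^2$. Hence (\ref{sol}) is a global real-analytic solution of (\ref{rmb}), with $u^2+v^2+w^2=1+\mu^{-2}$.

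\textup{(ii)} If $\gamma=0$, then $E(0,0)=1+2\sum_ja(k_j)$.

\textup{(iii)} Appending $\kappa\in(0,1)$ to the list changes $|E|$ by at most $2a(\kappa)$ at every point. In particular $|E|\leq1+2\sum_ja(k_j)$ for a real list.
\end{proposition}

\begin{proof}
(i) By (\ref{lax}), $\partial_x^np=P_n(\lambda)p+Q_n(\lambda)q$, where $P_n$ is an even polynomial, $Q_n$ is an odd one, and $P_n+Q_n$ has degree exactly $n$. Suppose that $f$ vanishes at a real point. Then there are an even $P$ and an odd $Q$, of degree less than $N$ and not both zero, such that $Pp+Qq$ vanishes at $z=k_1,\dots,k_N$, counted with multiplicity. By conjugation so does $Q^\sharp p+P^\sharp q$. Since $r^2\neq1$, the vector $(p,q)$ is never zero. Thus the even polynomial $PP^\sharp-QQ^\sharp$ has the $2N$ zeros $\pm a(k_j)$. Its degree is at most $2N-2$, so it vanishes identically. On the imaginary axis it equals $|P|^2+|Q|^2$, which is a contradiction. The equations hold for distinct $k_j$ by the construction, and in general by continuity.

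By continuity we may also take the entries of the list distinct in (ii) and (iii).

(ii) At the origin all eigenfunctions have $q/p=i$. If they all have $q/p=\pm i$, one step gives $\tilde E=-E\mp2\lambda_1$ and $D\Phi=(\lambda-\lambda_1)p\,(\pm i,1)^T$. The remaining eigenfunctions then have the ratio $\mp i$, and the claim follows by induction.

(iii) Perform the step with $\kappa$ last. By Crum's formula its eigenfunction has $|p_1|=|q_1|$, so $|A-B|\leq2a(\kappa)$ in (\ref{step}).
\end{proof}

From now on we fix $k\in(0,1)$, and $a,r,\omega,\theta,\vartheta$ without an argument denote the values at $z=k$. Note that $0<r<1$. For $N=1$ and $\gamma=0$, formula (\ref{sol}) gives the travelling wave $Z_p(\theta)$ with
\begin{equation}\label{per}
\begin{aligned}
E_p&=-1+\frac{2k^2}{1-a\cos\theta},& u_p&=-\frac1\mu+\frac{2\mu k\omega}{1-a\cos\theta},\\
v_p&=-\omega\,\partial_\theta E_p,& w_p&=-1+2k\omega\,\partial_\theta^2\log(1-a\cos\theta).
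\end{aligned}
\end{equation}
The field $E_p$ ranges over $[1-2a,1+2a]$. A linear perturbation $e^{\Lambda t}\hat Z(\theta)$ that preserves the Bloch length satisfies
\begin{equation}\label{lin}
\begin{gathered}
k\hat u'=-\mu\hat v,\qquad k\hat v'=E_p\hat w+w_p\hat E+\mu\hat u,\qquad k\hat w'=-E_p\hat v-v_p\hat E,\\
\omega\hat E'=-\Lambda\hat E-\hat v,\qquad u_p\hat u+v_p\hat v+w_p\hat w=0 .
\end{gathered}
\end{equation}
We solve this system by an infinitesimal Darboux transformation, a variant of the squared-eigenfunction method used in \cite{CuiP,LLWY}.

\begin{theorem}\label{t1}
System (\ref{lin}) has a nonzero solution bounded on $\mathbb R$ if and only if $\Lambda\in i\mathbb R$.
\end{theorem}

\begin{proof}
The left side of the constraint is a first integral of the four differential equations. So (\ref{lin}) has a $3\times3$ monodromy matrix $M(\Lambda)$, which is entire in $\Lambda$. Put $c=\omega/k$. We claim that the eigenvalues of $M(\Lambda)$ are $e^{-2\pi i\kappa/k}$, where $\kappa$ runs over the roots of the cubic
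\begin{equation}\label{cubic}
(i\Lambda+c\kappa)(1+\mu^2-\kappa^2)=\kappa,\qquad\text{that is,}\qquad i\Lambda=\omega(\kappa)-c\kappa .
\end{equation}

Let $\kappa\in\mathbb C$ be different from $0,\pm k,\pm1,\pm\sqrt{1+\mu^2}$, and choose either value of $a(\kappa)$. Apply two Darboux steps to $Z_c$. In (\ref{seed}) take $c_\pm=1/(\kappa\mp k)$ at $z=k$, and $(c_+,c_-)=(1,\delta)$ at $z=\kappa$. With $y=e^{-i\theta}$ and $\nu=(\kappa+k)/(\kappa-k)$, the first Wronskian is a constant times
\[
e^{i(\theta+\theta(\kappa))/2}\Bigl[1-ry+\delta\,r(\kappa)e^{-i\theta(\kappa)}\bigl(\nu-\nu^{-1}ry\bigr)\Bigr].
\]
The second has the same form with $r$ and $r(\kappa)$ replaced by their reciprocals. After the sign change of $(E,u,v)$, this is a family of complex solutions of fixed Bloch length that equals $Z_p$ at $\delta=0$.

The $\delta$-derivative at $0$ solves the linearized equations. It is a smooth $2\pi$-periodic function of $\theta$ multiplied by $e^{-i\theta(\kappa)}=e^{\Lambda t}e^{-i\kappa\theta/k}$, with $\Lambda$ given by (\ref{cubic}). It is not zero: since $\nu^2\neq1$, its $E$-component has a pole at $y=1/r$. Thus $e^{-2\pi i\kappa/k}$ is an eigenvalue of $M(\Lambda)$.

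Outside a finite set of $\Lambda$, the three roots are distinct, admissible and locally analytic. If two of them gave the same multiplier on an open set, they would differ there by a nonzero constant. The nonconstant rational function $\omega(\kappa)-c\kappa$ would then be periodic, which is impossible. This proves the claim on a dense set of $\Lambda$, and it extends to all $\Lambda$ by continuity of the characteristic polynomial.

By Floquet theory, a nonzero bounded solution exists exactly when (\ref{cubic}) has a real root. This happens exactly when $i\Lambda$ is real.
\end{proof}

\section{Degenerate periodic solutions}

We first record two tools. For distinct $k_j$, expand each column of the Wronskian in its two exponentials. For a subset $S$ of the indices put $n=|S|$, and let $\sigma_j=-1$ on $S$ and $\sigma_j=1$ elsewhere. Vandermonde's formula gives
\begin{equation}\label{exp}
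f=(i/2)^{N(N-1)/2}\,e^{i\sum_j\vartheta(k_j)/2}\sum_SF_S,
\end{equation}
where
\begin{equation}\label{FS}
\begin{aligned}
F_S&=\prod_{j\in S}\bigl(-r(k_j)e^{-i\vartheta(k_j)}\bigr)\prod_{j<l}\frac{\sigma_lk_l-\sigma_jk_j}{k_l-k_j}\\
&=(-1)^{n(n+1)/2}\prod_{j\in S}r(k_j)e^{-i\vartheta(k_j)}\prod_{j\in S,\ l\notin S}\frac{k_l+k_j}{k_l-k_j}.
\end{aligned}
\end{equation}
The second tool turns estimates of $f$ into estimates of $Z$.

\begin{lemma}\label{l1}
Fix a list of distinct numbers in $(0,1)$, possibly empty, whose length has the parity of $N$. Let $f^0$ and $Z^0$ be the corresponding function (\ref{f}) and solution, with arbitrary real phases. Suppose that on the complex unit polydisc about a real point,
\[
f=Ce^{\ell}(f^0+g),\qquad |g|\leq\eta,
\]
where $C\neq0$ is constant and $\ell$ is a linear form in $(x,t)$ with real coefficients. If $\eta$ is small enough, then $|\partial^\alpha(Z-Z^0)|\leq C_\alpha\eta$ at that point, for every multi-index $\alpha$. The constants $C_\alpha$ and the required smallness do not depend on the point or on the phases.
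\end{lemma}

\begin{proof}
The function $f^0$ is a trigonometric polynomial in the half-phases $\vartheta(k_j)/2$. By Proposition \ref{p1} it has no zero on the real torus, so $|f^0|$ is bounded below on a fixed complex neighbourhood of that torus. The factor $Ce^\ell$ does not contribute to (\ref{sol}). Cauchy's estimates for $\log(1+g/f^0)$ give the result.
\end{proof}

Now let $k_1=\dots=k_N=k$, and put
\begin{gather*}
b=\frac{\omega''(k)}2=\frac{k(3+3\mu^2+k^2)}{(1+\mu^2-k^2)^3}>0,\\
\xi=x+\omega'(k)t,\qquad R=(\xi^4+b^2t^2)^{1/4}.
\end{gather*}
Then $R\to\infty$ if and only if $|x|+|t|\to\infty$. Define polynomials in $(X,Y)$ by
\begin{equation}\label{G}
e^{-i(X\zeta+Y\zeta^2)}=\sum_{l}h_l\zeta^l,\qquad G_{p,n}=\det(h_{p+j-l})_{j,l=1}^n,
\end{equation}
with $h_l=0$ for $l<0$ and $G_{p,0}=1$. They satisfy $G_{p,n}(RX,R^2Y)=R^{pn}G_{p,n}(X,Y)$. Up to scaling they are the generalized Hermite polynomials \cite{NY}, which also give rational solutions of the classical Boussinesq system \cite{Clarkson}. The following facts are proved in Appendix B.

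\begin{lemma}\label{l2}
Let $(X,Y)$ be real with $X^4+Y^2=1$, and let $m\geq1$.

\textup{(i)} $G_{p,n}=(-1)^{pn}\,\overline{G_{n,p}}$.

\textup{(ii)} $G_{m+1,m}\neq0$.

\textup{(iii)} $G_{m,m}$ has finitely many zeros on this oval, and at least one on each of the arcs $Y>0$ and $Y<0$. At each zero, $G_{m-1,m+1}\neq0$.
\end{lemma}

\begin{theorem}\label{t2}
Let $Z$ be the degenerate periodic solution of order $N$, with any real polynomial $\gamma$, and let $m\geq1$.

\textup{(i)} If $N=2m+1$, then uniformly as $|x|+|t|\to\infty$,
\begin{equation}\label{odd}
Z=Z_p(\vartheta+\psi)+O(R^{-1}),\qquad \psi=m\pi+2\arg G_{m+1,m}(\xi,bt).
\end{equation}
All derivatives of the remainder, and all derivatives of $\psi$ of positive order, are $O(R^{-1})$. In particular, for $\gamma=0$,
\[
\max_{\mathbb R^2}|E|=E(0,0)=1+2Na,\qquad \limsup_{|x|+|t|\to\infty}|E|=1+2a .
\]

\textup{(ii)} If $N=2m$, then $Z\to Z_c$ along each curve $(\xi,bt)=(RX,R^2Y)$, $R\to\infty$, with $G_{m,m}(X,Y)\neq0$. The other such curves are finite in number, and there is at least one in each half-plane $\pm t>0$. In the unit neighbourhood of each of them, $E$ does not tend to $1$.
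\end{theorem}

\begin{proof}
Let $F^{(n)}=\sum_{|S|=n}F_S$. For distinct $k_l$ near $k$, the residue theorem and (\ref{FS}) give
\[
F^{(n)}=\frac{(-1)^{nN}}{n!}\oint\!\cdots\!\oint\ \prod_{j<j'}\Bigl(\frac{z_j-z_{j'}}{z_j+z_{j'}}\Bigr)^2
\prod_{j=1}^n\Bigl[\frac{r(z_j)e^{-i\vartheta(z_j)}}{2z_j}\prod_{l=1}^N\frac{z_j+k_l}{z_j-k_l}\Bigr]\frac{dz_j}{2\pi i}.
\]
The contours are small circles around $k$ that enclose the $k_l$. In this form we may set all $k_l=k$.

Fix a real point with $R$ large, and put $X=\xi/R$ and $Y=bt/R^2$. Take $z_j=k+\zeta_j/R$ with $|\zeta_j|=1$. Since $|t|\leq R^2/b$, we have
\[
\vartheta(z_j)-\vartheta=X\zeta_j+Y\zeta_j^2+O(R^{-1})
\]
uniformly on the complex unit polydisc about the point. The leading part of the integral is
\begin{align*}
\frac1{n!}\oint\!\cdots\!\oint\prod_{j<j'}(\zeta_j-\zeta_{j'})^2\prod_j\frac{e^{-i(X\zeta_j+Y\zeta_j^2)}}{\zeta_j^N}\frac{d\zeta_j}{2\pi i}
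&=\det(h_{N-1-j-l})_{j,l=0}^{n-1}\\
&=(-1)^{n(n-1)/2}G_{N-n,n}.
\end{align*}
Therefore
\begin{equation}\label{Fn}
F^{(n)}=(-1)^{nN+n(n-1)/2}(re^{-i\vartheta})^n(2kR)^{n(N-n)}\bigl[G_{N-n,n}(X,Y)+O(R^{-1})\bigr].
\end{equation}

(i) The largest power of $R$ occurs for $n=m$ and $n=m+1$. By Lemma \ref{l2}, $G=G_{m+1,m}$ is bounded away from zero on the oval, and $G_{m,m+1}=\bar G$. Thus on the polydisc
\[
f=C\Bigl[e^{i\vartheta/2}-(-1)^m\frac{\bar G}{G}\,re^{-i\vartheta/2}+O(R^{-1})\Bigr],
\]
where $G$ is evaluated at the centre. Lemma \ref{l1} gives (\ref{odd}) with all derivatives, $\psi$ being frozen at the centre. By weighted homogeneity the derivatives of $\psi$ are $O(R^{-1})$, so the estimates remain true when $\psi$ varies. The value of the maximum follows from Proposition \ref{p1}.

(ii) The term $n=m$ is of order $R^{m^2}$, the terms $n=m\pm1$ are of order $R^{m^2-1}$, and the rest are smaller. If $G_{m,m}(X,Y)\neq0$, then $f=C(1+O(R^{-1}))$ and Lemma \ref{l1} gives $Z\to Z_c$.

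Suppose that $G_{m,m}(X,Y)=0$. On the corresponding curve choose points $(x,t)$ with $R\to\infty$ and with $\vartheta$ convergent modulo $2\pi$. For $n=m$ we expand the integrand one order further in $1/R$. A shift of $x$ by $x'$ enters it only through the factors $e^{-ix'\zeta_j/R}$. Hence, locally uniformly in complex $x'$,
\[
R^{1-m^2}f(x+x',t)\longrightarrow f_\infty(x')=d_+e^{ikx'}+d_0+d_1x'+d_-e^{-ikx'} .
\]
By (\ref{Fn}) and Lemma \ref{l2}, $|d_-|=r^2|d_+|\neq0$. If $E$ tended to $1$ near the curve, $f_\infty$ would have constant argument on an interval. A nonzero multiple of $f_\infty$ would then be real on $\mathbb R$. This forces $|d_-|=|d_+|$, a contradiction.
\end{proof}

Since $\int R^{-2}dx=C|t|^{-1/2}$, part (i) implies, for every $s\geq0$,
\[
\|Z-Z_p(\vartheta+\psi)\|_{H^s}+\|\psi_x\|_{H^s}=O(|t|^{-1/4}),\qquad t\to\pm\infty .
\]
The phase $\psi$ varies over distances of order $|t|^{1/2}$. The localization is thus weaker than in the definition of \cite{CP2}, which asks for uniform closeness to a rigid translate of the periodic wave.

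The simplest rogue wave is $N=3$ with $\gamma=0$. Put $\Xi=k(i\xi+a^{-2})$ and $\Upsilon=k^2(ibt+ka^{-4})$. Evaluating the residues gives, up to a constant factor,
\begin{align*}
f={}&e^{3i\theta/2}-r(2\Xi^2-2\Xi+1-4\Upsilon)e^{i\theta/2}\\
&-r^2(2\Xi^2+2\Xi+1+4\Upsilon)e^{-i\theta/2}+r^3e^{-3i\theta/2}.
\end{align*}
Its height is $1+6a$, and $\psi=\pi+2\arg(\xi^2+2ibt)$ modulo $2\pi$.

\section{Nearly degenerate solutions}

To remove the phase modulation we split the multiple eigenvalue. Let $N=2m+1\geq3$ and $\gamma=0$, and take
\begin{equation}\label{split}
k_j=ke^{ij\epsilon},\quad j\in J=\{-m,\dots,m\},\qquad T=\frac{\pi}{bk^2\epsilon^2},
\end{equation}
with $\epsilon>0$ small. Denote the solution (\ref{sol}) by $Z_\epsilon$. Placing the $k_j$ on the circle $|z|=k$ will make the phases at $x=+\infty$ and $x=-\infty$ agree exactly. Their equal spacing makes the internal frequencies commensurate to leading order, as in the bound states of Satsuma and Yajima \cite{SY}.

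\begin{theorem}\label{t3}
Fix $k\in(0,1)$, $\mu\neq0$ and $m\geq1$. For all small $\epsilon>0$ the following hold.

\textup{(i)} The difference $Z_\epsilon-Z_p(\theta+m\pi)$ and all its derivatives decay exponentially as $x\to\pm\infty$, locally uniformly in $t$.

\textup{(ii)} At both times $t=\pm T$, for all real $x$ and every multi-index $\alpha$,
\begin{equation}\label{main}
\bigl|\partial^\alpha\bigl(Z_\epsilon-Z_p(\theta+m\pi)\bigr)\bigr|\leq C_\alpha\,\epsilon\,e^{-k\epsilon|\xi|/2},
\end{equation}
with $C_\alpha$ independent of $\epsilon$. In particular the $H^s(\mathbb R)$ norm of the difference is $O(\epsilon^{1/2})$ for every $s\geq0$.

\textup{(iii)} $E_\epsilon(0,0)=1+2(2m+1)a+O(\epsilon^2)$.
\end{theorem}

\begin{proof}
Part (iii) follows from Proposition \ref{p1}(ii). For the other parts we use (\ref{exp}) and (\ref{FS}), in which now
\begin{equation}\label{cot}
\frac{k_l+k_j}{k_l-k_j}=-i\cot\frac{(l-j)\epsilon}{2}.
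\end{equation}
Write $\chi=-re^{-i(\theta+m\pi)}$, so that $e^{i\theta/2}(1+\chi)$ is a constant multiple of the function $f^0$ of $Z_p(\theta+m\pi)$.

Let $S_+=\{1,\dots,m\}$ and $S_-=-S_+$. When $0$ is adjoined to $S_\pm$, the pairs $(j,0)$ with $j\in S_\pm$ leave the last product in (\ref{FS}), and the pairs $(0,-j)$ enter it. By (\ref{cot}) they carry equal factors. Hence, exactly,
\begin{equation}\label{exact}
F_{S_\pm\cup\{0\}}=\chi F_{S_\pm}.
\end{equation}
Moreover $k_{-j}=\bar k_j$, so
\begin{equation}\label{pref}
e^{i\sum_j\theta(k_j)/2}F_{S_\pm}=Ce^{\ell_\pm}e^{i\theta/2},\qquad
\ell_\pm=\sum_{j\in S_\pm}\bigl(x\operatorname{Im}k_j+t\operatorname{Im}\omega(k_j)\bigr).
\end{equation}

(i) The number $\operatorname{Im}k_j$ has the sign of $j$. As $x\to\pm\infty$, all terms except the two in (\ref{exact}) are therefore exponentially small relative to $F_{S_\pm}$. The claim follows from (\ref{exact}), (\ref{pref}) and Lemma \ref{l1}.

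(ii) Fix a real point with $|t|=T$, and let $X=k\epsilon\xi$ at that point. We have $k_j-k=ikj\epsilon+O(\epsilon^2)$ and $bT(k_j-k)^2=-\pi j^2+O(\epsilon)$. The cubic Taylor remainder of $\omega(k_j)t$ is $O(\epsilon^3T)=O(\epsilon)$. So, on the complex unit polydisc about the point,
\[
e^{-i\theta(k_j)}=e^{-i\theta}(-1)^je^{jX}\exp O\bigl(\epsilon(1+|X|)\bigr).
\]
For $S\subset J$ with $|S|=n$ put
\[
d(S)=\sum_{j\in S}j,\qquad c_S=\prod_{j\in S,\ l\notin S}|l-j|^{-1}>0 .
\]
The number of pairs $j\in S$, $l\notin S$ with $l<j$ is $d(S)+nm-n(n-1)/2$. These are the pairs with a negative cotangent in (\ref{cot}). Their sign cancels the factor $(-1)^{d(S)}$ produced by the time evolution, and (\ref{FS}) becomes
\begin{equation}\label{FSeps}
F_S=\Bigl(\frac{2}{i\epsilon}\Bigr)^{n(N-n)}\chi^n\,c_S\,e^{d(S)X}\exp O\bigl(\epsilon(1+|X|)\bigr).
\end{equation}
Thus the terms with equal $n$ add up without cancellation.

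Let $S_*=S_+$ if $X\geq0$, and $S_*=S_-$ otherwise. For every $S$ other than $S_*$ and $S_*\cup\{0\}$ we have $(d(S)-d(S_*))X\leq-|X|$. Also, for small $\epsilon$,
\[
\bigl|\exp O\bigl(\epsilon(1+|X|)\bigr)-1\bigr|\leq C\epsilon\,e^{|X|/2}.
\]
If $n\notin\{m,m+1\}$, then $n(N-n)\leq m(m+1)-2$, and so $F_S/F_{S_*}=O(\epsilon^2e^{-|X|/2})$. If $n\in\{m,m+1\}$, then
\[
\frac{F_S}{F_{S_*}}=\chi^{n-m}\frac{c_S}{c_{S_*}}e^{(d(S)-d(S_*))X}+O\bigl(\epsilon e^{-|X|/2}\bigr).
\]
For the two excepted sets this last formula holds with no error, by (\ref{exact}) and the equality $c_{S_*\cup\{0\}}=c_{S_*}$.

The map $S\mapsto-(J\setminus S)$ is a bijection from the sets of size $m$ to those of size $m+1$. It preserves both $d(S)$ and $c_S$. Summation therefore gives
\begin{equation}\label{sum}
\sum_S\frac{F_S}{F_{S_*}}=K(1+\chi)+O\bigl(\epsilon e^{-|X|/2}\bigr),\qquad
K=\sum_{|S|=m}\frac{c_S}{c_{S_*}}e^{(d(S)-d(S_*))X}\geq1 .
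\end{equation}
The number $K$ is constant on the polydisc, because $X$ is taken at its centre. With (\ref{pref}) we obtain
\[
f=Ce^{\ell_\pm}\bigl[e^{i\theta/2}(1+\chi)+O(\epsilon e^{-|X|/2})\bigr],
\]
and Lemma \ref{l1} gives (\ref{main}).
\end{proof}

\begin{corollary}\label{c1}
For every $k\in(0,1)$, $s\geq0$ and $\delta,M>0$, there are a time $T>0$ and a global real-analytic solution $Z$ of (\ref{rmb}) such that $Z-Z_p$ is a Schwartz function of $x$ for every $t$, and
\[
\|(Z-Z_p)(\cdot,0)\|_{H^s}<\delta,\qquad \sup_xE(x,T)>M,\qquad \|(Z-Z_p)(\cdot,2T)\|_{H^s}<\delta .
\]
The same holds in the negative $t$-direction.
\end{corollary}

\begin{proof}
Choose $m$ with $1+2(2m+1)a>M$, and then $\epsilon$ small. Translate $Z_\epsilon$ in $t$ by $T$ or $-T$, and in $x$ so that the phase of its background becomes $\theta$.
\end{proof}

The growth is not caused by non-uniqueness. Consider two real solutions of the same constant Bloch length, with the same $E(\cdot,0)$, whose difference is $O(e^{cx})$ as $x\to-\infty$ for some $c>0$, locally uniformly in $t$. The first three equations in (\ref{rmb}) describe a rotation, so the two Bloch vectors differ by at most $C\int_{-\infty}^x|E_1-E_2|\,dx'$. Gronwall's inequality for $\sup_{x\leq x_0}e^{-cx}|E_1-E_2|$ then shows that the solutions coincide.

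The construction extends to the periodic solutions of all orders.

\begin{theorem}\label{t4}
Let $Z^0$ be a solution (\ref{sol}) with distinct wave numbers $k,\kappa_1,\dots,\kappa_L\in(0,1)$ and arbitrary real phases. For every integer $s\geq0$ and all $\delta,M>0$, there are $T>0$ and a global real-analytic solution $Z$ of (\ref{rmb}) such that
\[
\max_{0\leq j\leq s}\ \sup_x|\partial_x^j(Z-Z^0)|<\delta\quad\text{at }t=0\text{ and }t=2T,\qquad \sup_x|E(x,T)|>M .
\]
\end{theorem}

\begin{proof}
Take $k_j$ and $T$ from (\ref{split}). After a translation, the three times are $-T,0,T$ and the phase attached to $k$ in $Z^0$ is $m\pi$. The other phases now depend on $\epsilon$, but all estimates are uniform in them. Let $Z$ be given by the list formed of the $k_j$, with phase zero, and the $\kappa_l$, with their phases in $Z^0$. A real polynomial $\gamma$ with these values exists by interpolation. By Proposition \ref{p1},
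\[
|E(0,0)|\geq1+2\sum_{j\in J}a(k_j)-2\sum_la(\kappa_l).
\]
This exceeds $M$ if $m$ is large and $\epsilon$ is small.

Let $S\subset J$ and $S'\subset\{1,\dots,L\}$ be sets of indices of the two sublists. The corresponding term in (\ref{FS}) is $F_SF_{S'}\Pi$, where $F_S$ and $F_{S'}$ are computed within the sublists and
\[
\Pi=\prod_l\prod_{j\in J}\frac{\sigma'_l\kappa_l-\sigma_jk_j}{\kappa_l-k_j}.
\]
The factor $\Pi$ is bounded as $\epsilon\to0$. For $|S|=m$ (upper sign) and $|S|=m+1$ (lower sign),
\[
\Pi=\prod_l\Bigl(\frac{\kappa_l+k}{\kappa_l-k}\Bigr)^m\ \prod_l\frac{\sigma'_l\kappa_l\mp k}{\kappa_l-k}+O(\epsilon).
\]
The first product is a nonzero constant. The second is the factor that couples $k$ to the $\kappa_l$ in the expansion (\ref{exp}) of $f^0$. The $F_{S'}$ are bounded on unit polydiscs about real points. Summing over $S$ as in (\ref{sum}), and then over $S'$, we get $f=Ce^{\ell_\pm}(f^0+O(\epsilon))$ about every real point with $|t|=T$. Lemma \ref{l1} completes the proof.
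\end{proof}

Finally, the focusing mKdV equation $E_t+\frac32E^2E_x+E_{xxx}=0$ has the same matrix $U$ and the same Darboux transformation of $E$ \cite{MS}. On the seed $E=1$ its eigenfunctions are (\ref{seed}) with $\omega(z)=z^3-\frac32z$, so that $b=3k$. The estimates in Sections 3 and 4 use only that $\omega$ is analytic, is real on the real axis, and has $b>0$. This gives the following.

\begin{corollary}
Theorems \ref{t2}, \ref{t3} and \ref{t4} and Corollary \ref{c1} hold for the solution $E$ of the focusing mKdV equation, with $\omega(z)=z^3-\frac32z$.
\end{corollary}

Up to sign and scaling, $E_p$ is the real member of the family of waves proved spectrally stable on the line in \cite[Theorem 6]{LLWY}. That wave is therefore nonlinearly unstable in every $H^s(\mathbb R)$, for every value of its period.

\section{Conclusion}

The first-order periodic wave of the RMB equations has no exponentially growing modes, yet arbitrarily small localized perturbations of it produce waves of arbitrarily large height. A perturbation of amplitude $O(\epsilon)$ and width $O(\epsilon^{-1})$ focuses after the time $\pi/(bk^2\epsilon^2)$. Since (\ref{f}) is analytic in the $k_j$, the focused wave converges locally, as $\epsilon\to0$, to the degenerate periodic solution of order $2m+1$. The odd-order members of that family are thus the rogue wave profiles of this instability, and the even-order members are not localized.

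Two questions remain open. Estimate (\ref{main}) gives smallness in $L^p$ for every $p>1$ but not in $L^1$, and we do not know whether perturbations that are also small in $L^1$ can be amplified without bound. For backgrounds with several phases we have proved instability in uniform norms only, and not in $H^s(\mathbb R)$.

\section*{Appendix A: verification of Eq. (\ref{step})}

The Lax pair at $\lambda_1$ gives $AB=\lambda_1^2$ and
\begin{gather}
A=2(\log p_1)_x-iE,\qquad B=2(\log q_1)_x+iE,\label{A1}\\
(\log A)_x=\tfrac12(B-A)-iE,\qquad 2(\lambda_1^2+\mu^2)(\log A)_t=A\rho_+-B\rho_--2i\mu u.\label{A2}
\end{gather}
On comparing powers of $\lambda$, the relation $D_x+DU=\tilde UD$ reduces to
\[
\tilde E=-E+i(A-B),\qquad \tilde E=E-2i(\log A)_x .
\]
These two conditions agree by (\ref{A2}). The relation $D_t+DV=\tilde VD$ reduces to
\begin{gather*}
\tilde\rho_+=\rho_-+2A_t,\qquad \tilde\rho_-=\rho_++2B_t,\qquad \tilde u=u-2i\mu(\log A)_t,\\
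i\mu(\tilde u+u)=A\rho_+-B\rho_--2\lambda_1^2(\log A)_t .
\end{gather*}
The first three are the formulas in (\ref{step}), by (\ref{A1}) and $E_t=-v$. The fourth follows from the third and (\ref{A2}).

At $\lambda=i\mu$ the matrix $D$ is invertible and conjugates the residue of $V$ to that of $\tilde V$. The determinant of this residue is a fixed nonzero multiple of $u^2+v^2+w^2$, which is therefore preserved.

\section*{Appendix B: the polynomials in Eq. (\ref{G})}

We prove Lemma \ref{l2}. Write $h(\zeta)=e^{-i(X\zeta+Y\zeta^2)}$, so that $hh^\sharp=1$.

(i) The two Jacobi-Trudi formulas for a rectangular partition \cite[Ch.~I, (3.4) and (3.5)]{Mac} state that
\[
\det(h_{p+j-l})_{j,l=1}^n=\det(e_{n+j-l})_{j,l=1}^p,\qquad\text{where}\quad\sum_le_l\zeta^l=\frac1{h(-\zeta)} .
\]
Here $e_l=(-1)^l\bar h_l$, and (i) follows.

(ii) By (i) it suffices to treat $G_{m,m+1}$. If it vanishes, there is a polynomial $Q\neq0$ of degree at most $m$ such that the coefficients of $\zeta^m,\dots,\zeta^{2m}$ in $Qh$ are zero. Thus
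\[
Qh-P=O(\zeta^{2m+1}),\qquad \deg P\leq m-1 .
\]
It follows that $QQ^\sharp-PP^\sharp=O(\zeta^{2m+1})$. This polynomial has degree at most $2m$, so it is zero. Hence $P\neq0$ and $\deg Q=\deg P\leq m-1$. Now
\[
h^{-1}\bigl[(Qh)'P-QhP'\bigr]=Q'P-QP'-i(X+2Y\zeta)PQ
\]
is $O(\zeta^{2m})$ and has degree at most $2m-1$, so it is zero as well. But $(X+2Y\zeta)PQ$ is nonzero and has higher degree than $Q'P-QP'$. This is a contradiction.

(iii) Consider
\[
\frac{1-h(\zeta)/h(\zeta')}{i(\zeta-\zeta')}=\frac{i}{h(\zeta')}\sum_{j,l\geq0}h_{j+l+1}\zeta^j\zeta'^{\,l}=\sum_{j,l\geq0}H_{jl}\zeta^j\zeta'^{\,l}.
\]
The first expression shows that $H=(H_{jl})_{j,l=0}^{m-1}$ is Hermitian. The second shows that $\det H=\pm i^mG_{m,m}$. For $Y=0$ the function equals $\int_0^Xe^{-i\tau(\zeta-\zeta')}d\tau$. So $H$ is positive definite at $(1,0)$ and negative definite at $(-1,0)$, and it must be singular somewhere on each arc joining these points. The zeros on the oval are finite in number because $G_{m,m}$ is a nonzero weighted homogeneous polynomial.

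The Desnanot-Jacobi identity gives
\[
G_{m,m+1}^2=G_{m+1,m+1}G_{m-1,m+1}+G_{m,m+2}G_{m,m}.
\]
By (ii) the left side is nonzero, so $G_{m-1,m+1}\neq0$ wherever $G_{m,m}=0$. \qed

\end{document}
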